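\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dt}{\mathrm{d}_\tau}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\sym}{\nabla^{\mathrm s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mean}{mean}

\title{\textbf{A second-order, fully segregated scheme with an unconditional energy identity for dispersed multiphase flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volume-averaged models of dispersed flows couple several fluids through drag and a common pressure. Pacheco and Schussnig showed that such a system can be advanced by linear scalar problems and one Poisson problem per time step. Their scheme is of first order. Its stability bound requires truncated drag coefficients and a positive lower bound on the volume fractions, and it grows exponentially in time. We construct a second-order scheme from the same kind of subproblems and prove a discrete energy identity for every time-step size, with none of these restrictions. The volume fractions stay non-negative, add up to one and conserve the mass of each phase. For smooth periodic solutions of the full nonlinear system, we prove second-order convergence of the volume fractions, velocities and pressure. Finally, we show that no segregated general linear method with a quadratic energy inequality can exceed order two.

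\medskip\noindent\textit{Keywords:} Multiphase flow, Euler--Euler system, Projection schemes, Energy stability, Error estimates, Order barrier
\end{abstract}

\section{Introduction}

Bubbly liquids, suspensions and other dispersed flows are commonly described by volume-averaged equations. Every phase then has a volume fraction and a velocity at every point of the domain, and the phases interact through drag and one common pressure. With $M$ phases in $d$ dimensions there are $dM$ velocity components, which one would like to advance one at a time. We call a method \textsl{fully segregated} if all the differential problems it solves are linear and scalar.

The closest result to ours is due to Pacheco and Schussnig \cite{PS}, who improved on an earlier splitting with one auxiliary pressure per phase. Their scheme is fully segregated, is of first order, and has one Poisson problem per step. Their main theorem bounds the discrete energy at time $T$ by the initial data times
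\begin{equation}\label{oldfactor}
\exp\bigg\{4\bigg[\frac{(M-1)\gamma_{\max}}{\rho_{\min}\alpha_{\min}}\bigg]^2T\tau\bigg\}.
\end{equation}
Here $\tau$ is the time-step size, the drag coefficients are truncated at $\gamma_{\max}$, and the computed volume fractions are assumed to stay above $\alpha_{\min}>0$. They leave a stable second-order extension open and do not analyse convergence.

For compressible two-fluid flows, Wu \cite{Wu} proved stability of a first-order projection method with coupled phases and a nonlinear projection step. For one fluid with variable density and viscosity, second-order schemes that separate the components in the viscous term were given by Espinoza-Contreras et al.\ \cite{EBCP}, with a bound depending on the viscosity gradient, and by Kuang et al.\ \cite{KSLF}, with a scalar auxiliary variable. Both of these second-order schemes compute velocity and pressure together.

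The present article goes beyond these results in three respects. (1) We give a second-order, fully segregated scheme whose energy obeys an identity, so that the factor \eqref{oldfactor} becomes $1$ and neither $\gamma_{\max}$ nor $\alpha_{\min}$ is needed (Theorem \ref{thm:energy}). (2) We prove its second-order convergence to smooth periodic solutions, for any number of phases and with the volume fractions computed by the scheme (Theorem \ref{thm:conv}). We know of no earlier error estimate for this system. (3) We prove that order two is the highest possible in a large class of segregated, energy-stable methods (Theorem \ref{thm:barrier}).

Several ingredients are classical. The splitting is of Peaceman--Rachford type \cite{PR,LM}, as is van Kan's pressure correction \cite{vK}. Square-root weights come from \cite{GQ}, and their use in the pressure history from \cite{DKY,PS}. Pointwise elimination of the drag is known as partial elimination \cite{KL}. We separate the velocity components by Samarskii's triangular decomposition (see \cite{MV}), but apply the two triangular parts to two copies of the velocity, in the spirit of product-space splittings \cite{Pierra}. This keeps the energy identity exact with convection and time-dependent coefficients. The error estimate for the volume fractions adapts the entropy of Bresch and Desjardins \cite{BD}, which was used for two-fluid models in \cite{BDGG}.

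Section \ref{sec:pre} states and reformulates the problem, and Section \ref{sec:scheme} presents the method. Stability is analysed in Section \ref{sec:stab}, convergence in Section \ref{sec:conv} and the order barrier in Section \ref{sec:barrier}. Section \ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}
\subsection{Model problem}
Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^d$ with no-slip walls, or the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, where $d=2$ or $3$. For $k=1,\dots,M$ we consider
\begin{align}
&\partial_t\alpha_k+\nabla\cdot(\alpha_ku_k)=0,\qquad \textstyle\sum_l\alpha_l=1,\label{mass}\\
&\rho_k[\partial_t(\alpha_ku_k)+\nabla\cdot(\alpha_ku_k\otimes u_k)]-\nabla\cdot(2\mu_k\alpha_k\sym u_k)+\alpha_k\nabla p+(\Gamma u)_k=\rho_k\alpha_kg_k,\label{mom}
\end{align}
where $\sym$ is the symmetric gradient and $(\Gamma u)_k=\sum_l\gamma_{kl}(u_k-u_l)$. The densities $\rho_k$ and viscosities $\mu_k$ are positive constants. The coefficients $\gamma_{kl}=\gamma_{lk}\ge0$ may depend on the volume fractions and velocities. The matrix $\Gamma$ is symmetric and positive semidefinite, and $\sum_k(\Gamma u)_k=0$. By \eqref{mass}, the mean velocity $\sum_k\alpha_ku_k$ is divergence-free.

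A symbol without phase index denotes the collection of all phases, and products, quotients and derivatives act phase by phase. The $L^2$ product $\ip\cdot\cdot$, its norm $\|\cdot\|$ and the $H^j$ norms $\|\cdot\|_j$ include the sum over phases. We write $u_{k,i}$ for the $i$th component of $u_k$.

\subsection{Equivalent reformulation}
Set $\lambda=\sqrt{\rho\alpha}$. By \eqref{mass}, the inertial terms in \eqref{mom} equal $\lambda\partial_t(\lambda u)+\rho\alpha u\cdot\nabla u+\frac\rho2\nabla\cdot(\alpha u)u$. We introduce the forms
\begin{align*}
A(\alpha,b;u,v)&=\ip{2\mu\alpha\sym u}{\sym v}+\tfrac12\ip{\rho\alpha b\cdot\nabla u}{v}-\tfrac12\ip{\rho\alpha b\cdot\nabla v}{u},\\
S(\alpha;u,v)&=\sum_{k}\sum_{i,j}\sgn(i-j)\int_\Omega\mu_k\alpha_k\,\partial_iu_{k,j}\,\partial_jv_{k,i},
\end{align*}
and $A_\pm=A\pm S$. Exchanging $i$ and $j$ shows that $S(\alpha;v,v)=0$, so
\begin{equation}\label{coerc}
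A_\pm(\alpha,b;v,v)=2\|\sqrt{\mu\alpha}\,\sym v\|^2 .
\end{equation}
For a smooth solution with positive volume fractions, define $w$, $r$ and $s$ by
\begin{equation}\label{wrs}
w=\lambda u,\qquad \lambda r=\alpha\nabla p+\Gamma u,\qquad (\lambda s)_{k,i}=\sum_j\sgn(i-j)\,\partial_j(\mu_k\alpha_k\partial_iu_{k,j}).
\end{equation}
For either sign, \eqref{mom} is then equivalent to
\begin{equation}\label{exact}
\ip{\lambda(\partial_tw+r\pm s)}{v}+A_\pm(\alpha,u;u,v)=\ip{\rho\alpha g}{v}
\end{equation}
for all $v$ that vanish on the walls. Choosing $v=u$ gives the energy law
\begin{equation}\label{law}
\frac{\mathrm d}{\mathrm dt}\frac{\|w\|^2}2+2\|\sqrt{\mu\alpha}\,\sym u\|^2+\frac12\sum_{k,l}\|\sqrt{\gamma_{kl}}\,(u_k-u_l)\|^2=\ip{\rho\alpha g}{u}.
\end{equation}

\section{Temporal discretisation}\label{sec:scheme}
Let $t_n=n\tau$ and $T=N\tau$. In the step from $t_n$ to $t_{n+1}$ we abbreviate
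\[
\delta f=f^{n+1}-f^n,\qquad \dt f=\delta f/\tau,\qquad \bar f=(f^{n+1}+f^n)/2,
\]
so that $\delta(fg)=\bar f\,\delta g+\bar g\,\delta f$ and $\overline{fg}=\bar f\bar g+\frac14\delta f\,\delta g$. We also put $\lambda^n=\sqrt{\rho\alpha^n}$ and $\tl=\sqrt{\rho\bar\alpha}$. The velocity space is $V=V_0^{dM}$, where $V_0$ is $H^1_0(\Omega)$ (or $H^1(\mathbb T^d)$) or a finite-dimensional subspace. The pressure space $Q$ is a closed subspace of the zero-mean functions in $H^1(\Omega)$.

\subsection{Drag terms}
The exponential growth allowed by \eqref{oldfactor} does occur in the scheme of \cite{PS}. Take the channel $\mathbb T\times(0,\pi)$, two phases with $\rho_k=\mu_k=1$ and $\alpha_k=\frac12$, $g=0$, and a constant $\gamma_{12}=\gamma\le\gamma_{\max}$. That scheme has the solution $u_1^n=-u_2^n=c_n(\sin x_2,0)$, $p^n=0$, with
\[
c_{n+1}=\frac{1-4\gamma\tau}{1+\tau}\,c_n .
\]
It grows whenever $(4\gamma-1)\tau>2$, although the exact flow decays. A different treatment of the drag is therefore necessary. Since the drag contains no derivatives, we make it implicit in the pressure step and eliminate it pointwise.

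\subsection{Viscous terms}
In $A_\pm$, the product $\partial_iu_{k,j}\,\partial_jv_{k,i}$ carries the factor $1\pm\sgn(i-j)$, and no other term couples different components. Thus the $i$th equation for $A_+$ involves only components $j\le i$, and that for $A_-$ only components $j\ge i$. Each form can be inverted by a sweep of $d$ scalar problems per phase. We perform both sweeps, and update $s$ from their difference.

\subsection{Volume fractions}
Let $m_k=\mean\alpha_k^0>0$. We call $\alpha$ \textsl{admissible} if it is Lipschitz, $\alpha_k\ge0$, $\sum_k\alpha_k=1$ and $\mean\alpha_k=m_k$. For such $\alpha$, set
\[
F_k(\alpha,u)=\nabla\cdot(\alpha_ku_k)-\omega_k(\alpha)\sum_l\nabla\cdot(\alpha_lu_l),\qquad \omega_k(\alpha)=\frac{\alpha_k/\mu_k}{\sum_l\alpha_l/\mu_l}.
\]
Then $\sum_kF_k=0$ for any $u$, and exact solutions satisfy $\partial_t\alpha=-F(\alpha,u)$. This choice of $\omega_k$ produces a cancellation in Lemma \ref{lem:transport}.

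Let $J$ be a linear map from $L^2(\Omega)$ to the Lipschitz functions of zero mean, such as a finite element projection or a filter, followed by removal of the mean. If $\tilde\alpha$ is admissible except for its sign, we limit it by
\[
(\mathcal P\tilde\alpha)_k=m_k+\vartheta(\psi_k-\mean\psi_k),\qquad \psi_k=\frac{\max\{\tilde\alpha_k,0\}}{\sum_l\max\{\tilde\alpha_l,0\}},\qquad \vartheta=\min_k\frac{m_k}{\mean\psi_k}.
\]
The denominator of $\psi_k$ is at least one, $\sum_k\psi_k=1$, and $m_k-\vartheta\mean\psi_k\ge0$. Hence $\mathcal P\tilde\alpha$ is admissible. If $\tilde\alpha\ge0$, then $\mathcal P\tilde\alpha=\tilde\alpha$.

\subsection{Numerical method}
The method consists of the following steps.
\begin{itemize}
\item \textbf{Step 0:} Provide an admissible $\alpha^0$, fields $w^0,r^0,s^0\in L^2$, and $\hat u^0,p^0,\Gamma^0$ such that \eqref{S3} below holds for $m=0$. For $m=-\frac12,-\frac32$, provide $u^m\in V$ and $F^m\in L^2$ with $\sum_kF_k^m=0$.

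\item \textbf{Step 1:} Set $\alpha^{n+1}=\mathcal P\big(\alpha^n-\tau J(2F^{n-1/2}-F^{n-3/2})\big)$.

\item \textbf{Step 2:} With $b=2u^{n-1/2}-u^{n-3/2}$ and $g=g(t_{n+1/2})$, find $u_+,u_-\in V$ such that
\begin{equation}\label{sweep}
\tfrac2\tau\ip{\rho\bar\alpha u_\pm}{v}+A_\pm(\bar\alpha,b;u_\pm,v)=\ip{\tl(\tfrac2\tau w^n-r^n\mp s^n)+\rho\bar\alpha g}{v}
\end{equation}
for all $v\in V$. Then set
\begin{align*}
u^{n+1/2}&=\tfrac12(u_++u_-), & F^{n+1/2}&=F(\bar\alpha,u^{n+1/2}),\\
s^{n+1}&=s^n+\tfrac2\tau\tl(u_+-u_-), & y&=2\tl u^{n+1/2}-w^n+\tfrac\tau2r^n .
\end{align*}

\item \textbf{Step 3:} Evaluate $\Gamma^{n+1}$ at $\alpha^{n+1}$ and $\frac32u^{n+1/2}-\frac12u^{n-1/2}$. At each point, form
\[
\mathsf K=\operatorname{diag}(\rho_k\alpha_k^{n+1})+\tfrac\tau2\Gamma^{n+1},\qquad c=\mathsf K^\dagger\alpha^{n+1}\in\mathbb R^M,\qquad \kappa=\textstyle\sum_kc_k\alpha_k^{n+1},
\]
where $\mathsf K^\dagger$ is the pseudoinverse. Find $p^{n+1}\in Q$ such that
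\begin{equation}\label{ppe}
\tfrac\tau2\ip{\kappa\nabla p^{n+1}}{\nabla q}=\big\langle\textstyle\sum_kc_k\lambda_k^{n+1}y_k,\nabla q\big\rangle\qquad\text{for all }q\in Q.
\end{equation}

\item \textbf{Step 4:} Set, pointwise,
\[
\hat u^{n+1}=\mathsf K^\dagger\big(\lambda^{n+1}y-\tfrac\tau2\alpha^{n+1}\nabla p^{n+1}\big),\quad w^{n+1}=\lambda^{n+1}\hat u^{n+1},\quad r^{n+1}=\tfrac2\tau(y-w^{n+1}).
\]
\end{itemize}
Each time step solves $2dM$ linear scalar problems and one Poisson problem. The two sweeps share their scalar operators, and different sweeps and phases are independent. Steps 3 and 4 couple the phases only through $M\times M$ algebra at each point. The end-of-step fields $\hat u,w,r,s$ are not projected onto $V$.

\section{Temporal stability analysis}\label{sec:stab}
We first check that the steps can be carried out, and rewrite them in a form symmetric in time.

\begin{lemma}[Solvability]\label{lem:solve}
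For every $\tau>0$, the volume fractions $\alpha^n$ are admissible and
\begin{equation}\label{kappa}
1/\rho_{\max}\le\kappa\le1/\rho_{\min}.
\end{equation}
Problem \eqref{ppe} is uniquely solvable. Problem \eqref{sweep} is solvable if $V$ is finite-dimensional or $\bar\alpha$ has a positive minimum, and $u_{\pm,k}$ is unique where $\bar\alpha_k>0$. For all $v\in V$, $q\in Q$ and $m\in\{n,n+1\}$,
\begin{gather}
\ip{\tl(\dt w+\bar r\pm\bar s)}{v}+A_\pm(\bar\alpha,b;u_\pm,v)=\ip{\rho\bar\alpha g}{v},\label{S1}\\
\tl u_\pm=\bar w+\tfrac\tau4\delta(r\pm s),\label{S2}\\
w^m=\lambda^m\hat u^m,\qquad \lambda^mr^m=\alpha^m\nabla p^m+\Gamma^m\hat u^m,\qquad \big\langle\textstyle\sum_k\alpha_k^m\hat u_k^m,\nabla q\big\rangle=0.\label{S3}
\end{gather}
\end{lemma}
\begin{proof}
The argument of $\mathcal P$ in Step 1 has sum one and means $m_k$, so $\alpha^{n+1}$ is admissible.

Each scalar problem in \eqref{sweep} has the quadratic form
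\[
\int_\Omega\bar\alpha_k\big(\tfrac2\tau\rho_k\phi^2+\mu_k|\nabla\phi|^2+\mu_k|\partial_i\phi|^2\big).
\]
If $\bar\alpha$ has a positive minimum, the Lax--Milgram lemma applies. In general, a function $\phi$ on which this form vanishes satisfies $\bar\alpha_k\phi=0$ and $\bar\alpha_k\nabla\phi=0$. It therefore annihilates every term of \eqref{sweep}, as a trial or a test function. In finite dimensions, the problem is thus uniquely solvable modulo such functions.

Now omit the index $n+1$. Since $\mathsf K\ge\operatorname{diag}(\lambda_k^2)$, the range of $\mathsf K$ contains every vector $\lambda z$, and in particular $\alpha=\lambda\sqrt{\alpha/\rho}$. For $x=\mathsf K^\dagger\lambda z$ we have $|\lambda x|^2\le x\cdot\mathsf Kx=\lambda x\cdot z$, so $|\lambda x|\le|z|$. Consequently the right-hand side of \eqref{ppe} is bounded, and $w,r\in L^2$ once $p\in Q$ is found. Moreover,
\[
\kappa=\max_{x\in\mathbb R^M}(2\alpha\cdot x-x\cdot\mathsf Kx).
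\]
Dropping $\Gamma$ gives $\kappa\le\sum_k\alpha_k/\rho_k$. The choice $x_k=1/\rho_{\max}$, which $\Gamma$ annihilates, gives $\kappa\ge1/\rho_{\max}$. This proves \eqref{kappa} and the solvability of \eqref{ppe}.

Step 4 gives $\mathsf K\hat u=\lambda y-\frac\tau2\alpha\nabla p$, which is the second relation in \eqref{S3}. By symmetry of $\mathsf K$, it also gives $\sum_k\alpha_k\hat u_k=\sum_kc_k\lambda_ky_k-\frac\tau2\kappa\nabla p$, so the third relation is \eqref{ppe}. The identity $y=w^{n+1}+\frac\tau2r^{n+1}$ and the update of $s$ yield \eqref{S2}. Inserting \eqref{S2} into \eqref{sweep} yields \eqref{S1}.
\end{proof}

Define
\[
E(w,r,s)=\tfrac12\|w\|^2+\tfrac{\tau^2}8\big(\|r\|^2+\|s\|^2\big),\qquad E^n=E(w^n,r^n,s^n).
\]
Its first term is the kinetic energy $\frac12\sum_k\rho_k\|\sqrt{\alpha_k^n}\,\hat u_k^n\|^2$. For arbitrary sequences $w,r,s$, the terms linear in $s$ cancel in the sum over both signs below, and the product rules give
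\begin{align}
\frac\tau2\sum_\pm\big\langle\dt w+\bar r\pm\bar s,\ \bar w+\tfrac\tau4\delta(r\pm s)\big\rangle
&=\ip{\delta w}{\bar w}+\tfrac{\tau^2}4\big(\ip{\bar r}{\delta r}+\ip{\bar s}{\delta s}\big)\notag\\
&\quad+\tau\big(\ip{\bar r}{\bar w}+\tfrac14\ip{\delta r}{\delta w}\big)\notag\\
&=\delta E(w,r,s)+\tau\,\overline{\ip rw}.\label{algebra}
\end{align}

\begin{theorem}[Energy identity]\label{thm:energy}
For every $\tau>0$, all drag coefficients $\gamma_{kl}=\gamma_{lk}\ge0$ and all admissible initial volume fractions, any solution of Steps 0--4 satisfies
\begin{equation}\label{energy}
E^N+\tau\sum_{n=0}^{N-1}\bigg(\sum_\pm\|\sqrt{\mu\bar\alpha}\,\sym u_\pm\|^2+\frac{G^n+G^{n+1}}2\bigg)=E^0+\tau\sum_{n=0}^{N-1}\ip{\rho\bar\alpha g}{u^{n+1/2}},
\end{equation}
where $G^n=\frac12\sum_{k,l}\|\sqrt{\gamma^n_{kl}}\,(\hat u_k^n-\hat u_l^n)\|^2$. In particular, $E^n$ is non-increasing if $g=0$. In general,
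\begin{equation}\label{bounds}
\sqrt{E^N}\le\sqrt{E^0}+\tau\sum_{n=0}^{N-1}\|\sqrt\rho\,g(t_{n+1/2})\|,\qquad \tau^2\|\nabla p^N\|^2\le8\rho_{\max}E^N .
\end{equation}
\end{theorem}
\begin{proof}
Take $v=\frac\tau2u_\pm$ in \eqref{S1} and add the two equations. By \eqref{S2}, \eqref{algebra} and \eqref{coerc},
\[
\delta E+\tau\,\overline{\ip rw}+\tau\sum_\pm\|\sqrt{\mu\bar\alpha}\,\sym u_\pm\|^2=\tau\ip{\rho\bar\alpha g}{u^{n+1/2}} .
\]
By \eqref{S3}, $\ip{r^m}{w^m}=\ip{\nabla p^m}{\sum_k\alpha_k^m\hat u_k^m}+\int_\Omega\Gamma^m\hat u^m\cdot\hat u^m=G^m$. Summation over $n$ proves \eqref{energy}.

Next, $2\tl u^{n+1/2}=(w^{n+1}+\frac\tau2r^{n+1})+(w^n-\frac\tau2r^n)$ and $\|w\pm\frac\tau2r\|\le2\sqrt E$. Hence $\delta E\le\tau\|\tl g\|(\sqrt{E^{n+1}}+\sqrt{E^n})$, which gives the first bound in \eqref{bounds}. Adding the second relation in \eqref{S3} over the phases gives $\nabla p^m=\sum_k\lambda_k^mr_k^m$. The second bound follows from $\sum_k(\lambda_k^m)^2\le\rho_{\max}$.
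\end{proof}

\begin{remark}
By convexity, the viscous term in \eqref{energy} is at least $2\|\sqrt{\mu\bar\alpha}\,\sym u^{n+1/2}\|^2$. Thus the scheme retains all the dissipation in \eqref{law}. The proof does not use how $\alpha^{n+1}$, $b$ or $\Gamma^{n+1}$ were obtained, so Step 1 may be replaced by any update with admissible values.
\end{remark}

\section{Convergence analysis}\label{sec:conv}
\subsection{Setting}
We consider the time-discrete problem on $\Omega=\mathbb T^d$, with $V_0=H^1$ and $Q$ the full zero-mean space. Let $g$ be smooth, and let $(\alpha,u,p)$ be a smooth solution on $[0,T]$ with all $\alpha_k>0$ and $\mean p=0$. For $\alpha,\alpha'$ in compact subsets of the open simplex, we assume
\begin{equation}\label{lip}
|\gamma_{kl}(\alpha,u)-\gamma_{kl}(\alpha',u')|\le C\big(|u-u'|+(1+|u'|)\,|\alpha-\alpha'|\big).
\end{equation}
This covers linear and quadratic drag laws. The field $r$ in \eqref{wrs} is smooth by \eqref{exact}, even if $\gamma_{kl}$ is not. We start from the exact values at $t=0$. For $m=-\frac12,-\frac32$, we take for $u^m$ and $F^m$ the first-order Taylor polynomials of $u$ and $-\partial_t\alpha$ at $t=0$, evaluated at $t_m$.

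Fix a compactly supported Lipschitz function $\chi:[0,\infty)\to[0,1]$ that equals one near zero. Let $J$ multiply the Fourier mode $\xi\ne0$ by $\chi(\sqrt\tau\,|\xi|)$ and remove the mode $\xi=0$. Below, $\lesssim$ and $O(\cdot)$ hide constants independent of $\tau$ and of the time level, $O_Z(\cdot)$ refers to the norm of $Z$, and $\tau$ is small. For $j\ge0$, any $i$, and fixed smooth $\phi$,
\begin{equation}\label{J}
\|Jf\|_{i+j}\lesssim\tau^{-j/2}\|f\|_i,\qquad \|\phi-\mean\phi-J\phi\|_i\lesssim\tau^2,\qquad \|[J\nabla,\phi]f\|\lesssim\|f\|.
\end{equation}
The first two bounds are immediate from the symbol. For the commutator, note that $\xi\mapsto\xi\,\chi(\sqrt\tau|\xi|)$ is Lipschitz uniformly in $\tau$. The Fourier coefficients of $[J\nabla,\phi]f$ are therefore bounded by a constant times the convolution of $|\hat f|$ with the summable sequence $|\xi||\hat\phi(\xi)|$.

\subsection{Error equations}
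Set $a^m=\alpha^m-\alpha(t_m)$, and define $e_p^m,e_r^m,e_s^m$ in the same way. For the velocity, let
\[
W^m=\sqrt{\alpha(t_m)/\alpha^m}\;w(t_m),\qquad e_w^m=w^m-W^m,\qquad \hat e^m=e_w^m/\lambda^m .
\]
With this choice, $\sum_k\alpha_k^m\hat e_k^m=\sum_k[\alpha_k^m\hat u_k^m-\alpha_k(t_m)u_k(t_m)]$ is divergence-free. In step $n$, a subscript $\star$ denotes an exact quantity at $t_{n+1/2}$. We define $e_\pm$, $e_u$ and $h$, all at level $n+\frac12$, by
\begin{equation}\label{epm}
\tl e_\pm=\bar e_w+\tfrac\tau4\delta(e_r\pm e_s),\qquad e_u=u^{n+1/2}-u_\star,\qquad h=F^{n+1/2}+(\partial_t\alpha)_\star .
\end{equation}
At negative levels these are set to zero, and the Taylor remainders count as truncation errors. With $\mathcal E^m=E(e_w^m,e_r^m,e_s^m)$, we measure the errors by
\[
X_n^2=\tau^4+\max_{m\le n+1}\big(\mathcal E^m+\|a^m\|_1^2\big),\quad Y_n^2=X_n^2+\sum_{j=n-2}^n\sum_\pm\|e_\pm^{j+1/2}\|_1^2,\quad R_\ell^2=\tau\sum_{n=0}^\ell X_n^2,
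\]
and write $X=X_n$, $Y=Y_n$. The next three lemmas assume the following property, which will be established by induction on $\ell$.

\medskip\noindent$(B_\ell)$: For all $m\le\ell+1$, the limiter $\mathcal P$ has not changed $\alpha^m$, and $\|a^m\|_{W^{1,\infty}}+\|\nabla Ja^m\|_{L^\infty}\le\tau$. For all $m\le\ell$, $\|u^{m-1/2}\|_1\le1+\max_t\|u(t)\|_1$.

\begin{lemma}[Velocity error]\label{lem:vel}
Assume $(B_\ell)$, and let $n\le\ell$ and $m\in\{n,n+1\}$. Put $h^*=2h^{n-1/2}-h^{n-3/2}$. Then
\begin{gather}
\|e_u^{j+1/2}\|+\|h^{j+1/2}\|_{-1}\lesssim X,\qquad \|e_u^{j+1/2}\|_1+\|h^{j+1/2}\|\lesssim Y\qquad(n-2\le j\le n),\label{basic}\\
\dt a=-Jh^*+O_{H^1}(\tau^2),\qquad \|\dt W-(\partial_tw)_\star\|\lesssim Y,\label{Ea}\\
\ip{\tl(\dt e_w+\bar e_r\pm\bar e_s)}{v}+A_\pm(\bar\alpha,b;e_\pm,v)=O(X\|v\|_1)\qquad(v\in V),\label{E1}\\
\lambda^me_r^m=\alpha^m\nabla e_p^m+\Gamma^m\hat e^m+\zeta^m,\qquad \|\zeta^m\|+\|\Gamma^m-\Gamma(t_m)\|\lesssim X.\label{E3}
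\end{gather}
Moreover,
\begin{equation}\label{first}
\max_{m\le\ell+1}\mathcal E^m+\tau\sum_{n=0}^\ell Y_n^2\lesssim R_\ell^2 .
\end{equation}
\end{lemma}
\begin{proof}
By $(B_\ell)$, the $\alpha^m$ are bounded below and bounded in $W^{1,\infty}$. Multiplication by smooth functions of them is thus bounded on $H^1$ and $H^{-1}$. The differences $\bar\alpha-\alpha_\star$ and $\tl-\lambda_\star$ are $O_{H^1}(X)$. They, and also $\alpha^m-\alpha_\star$ and $\lambda^m-\lambda_\star$, are $O_{W^{1,\infty}}(\tau)$. Further, $W^m=w(t_m)+\theta^ma^m$ with $\theta^m=O_{W^{1,\infty}}(1)$ and $\delta\theta=O_{L^\infty}(\tau)$.

Let $U_\pm=u_\pm-e_\pm$. From \eqref{S2} and \eqref{epm} we get $\tl U_\pm=w_\star+\overline{\theta a}+O_{C^1}(\tau^2)$, so
\begin{equation}\label{U}
\|U_\pm-u_\star\|_1\lesssim X,\qquad \|U_\pm\|_{W^{1,\infty}}\lesssim1 .
\end{equation}
Since $\|e_\pm\|\lesssim X$ by \eqref{epm}, the bounds for $e_u$ follow. Those for $h$ follow from
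\begin{equation}\label{h}
h_k=\nabla\cdot f_k-\omega_k(\bar\alpha)\sum_l\nabla\cdot f_l,\qquad f=\bar\alpha e_u+(\bar\alpha-\alpha_\star)u_\star .
\end{equation}
The same argument at the two previous levels completes \eqref{basic}. The extrapolated velocities in Steps 2 and 3 therefore have errors $O_{L^2}(X)$ and $O_{H^1}(Y)$, and \eqref{lip} gives $\|\Gamma^m-\Gamma(t_m)\|\lesssim X$.

Step 1 and \eqref{J} give the first relation in \eqref{Ea}. Hence $\dt a$ is $O_{H^{-1}}(X)$ and $O_{L^2}(Y)$. The same then holds for $\dt W-(\partial_tw)_\star=\bar\theta\,\dt a+\bar a\,\dt\theta+O_{L^2}(\tau^2)$.

Subtract \eqref{exact} at $t_{n+1/2}$ from \eqref{S1}. Apart from the left-hand side of \eqref{E1}, what remains consists of the term just estimated, $O_{L^2}(X)$ terms tested with $v$, and
\[
A_\pm(\bar\alpha,b;U_\pm,v)-A_\pm(\alpha_\star,u_\star;u_\star,v).
\]
By \eqref{U}, this is bounded by $C(\|\bar\alpha-\alpha_\star\|+\|\bar\alpha b-\alpha_\star u_\star\|+\|U_\pm-u_\star\|_1)\|v\|_1$, which proves \eqref{E1}. Equation \eqref{E3} follows from \eqref{S3} with
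\[
\zeta^m=\alpha^m\nabla p(t_m)+\Gamma^m(W^m/\lambda^m)-\lambda^mr(t_m),
\]
which is $O_{L^2}(X)$ by \eqref{wrs}.

Testing \eqref{E3} with $\hat e^m$ removes the pressure and leaves a non-negative drag term, so $\ip{e_r^m}{e_w^m}\ge-CX^2$. Now take $v=\frac\tau2e_\pm$ in \eqref{E1}, add, and use \eqref{algebra} and \eqref{coerc}:
\[
\delta\mathcal E+\tau\sum_\pm\|\sqrt{\mu\bar\alpha}\,\sym e_\pm\|^2\lesssim\tau X^2+\tau X\sum_\pm\|e_\pm\|_1 .
\]
Korn's and Young's inequalities, $\|e_\pm\|\lesssim X$ and summation from $\mathcal E^0=0$ give \eqref{first}.
\end{proof}

\subsection{Gradient of the volume-fraction error}
Estimate \eqref{first} involves $\|a\|_1$, and a direct estimate of that norm from \eqref{Ea} would lose a derivative of the velocity. We recover it from the momentum equation. Let $\Phi^m=\nabla Ja^m$. By $(B_\ell)$, \eqref{J} and \eqref{Ea}, for $m\in\{n,n+1\}$ and $j\ge0$,
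\begin{equation}\label{Phi}
\sum_k\Phi_k^m=0,\quad \|\Phi^m\|_{L^\infty}\lesssim1,\quad \|\Phi^m\|_j\lesssim\tau^{-j/2}X,\quad \|\dt\Phi\|_{j-1}\lesssim\tau^{-j/2}Y .
\end{equation}
For two quantities defined at the steps $n\le\ell$, we write $I\simeq I'$ if
\[
I-I'=\dt\Theta+O(Y^2),\qquad\text{where }\Theta^0=0\text{ and }|\Theta^{\ell+1}|\lesssim R_\ell X_\ell .
\]
If $\phi$ is smooth and $\Theta^m=\ip{\phi(t_m)z^m}{\Psi^m}$, the product rule gives
\begin{equation}\label{product}
\dt\Theta=\ip{\phi_\star\dt z}{\bar\Psi}+\ip{\phi_\star\bar z}{\dt\Psi}+O\Big(\max_{m=n,n+1}\|z^m\|\,\|\Psi^m\|\Big).
\end{equation}

\begin{lemma}[Transport terms]\label{lem:transport}
Let $\beta=\mu/\alpha$ be formed with the exact solution, and $\mathcal B^m=\ip{\beta(t_m)\nabla a^m}{\nabla a^m}$. Under $(B_\ell)$, we have $\dt\mathcal B\simeq2\ip{\mu\nabla\cdot e_u}{\nabla\cdot\bar\Phi}$.
\end{lemma}
\begin{proof}
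By \eqref{product}, \eqref{Ea} and the commutator bound in \eqref{J},
\[
\dt\mathcal B=2\ip{h^*}{J\nabla\cdot(\beta_\star\nabla\bar a)}+O(X^2)=2\ip{\beta_\star h^*}{\nabla\cdot\bar\Phi}+O(Y^2).
\]
Write $h^*=h-\dt z$ with $z^m=\tau(h^{m-1/2}-h^{m-3/2})$, and apply \eqref{product} with $\Theta^m=\ip{\beta(t_m)z^m}{\nabla\cdot\Phi^m}$. Here $\|z^m\|\lesssim\tau Y$. By \eqref{Phi}, the last two terms in \eqref{product} are $O(Y^2)$. By \eqref{first}, $|\Theta^{\ell+1}|\lesssim\sqrt\tau\,Y_\ell X_\ell\lesssim R_\ell X_\ell$. Therefore $\dt\mathcal B\simeq2\ip{\beta_\star h}{\nabla\cdot\bar\Phi}$.

Terms that are $O_{H^1}(Y)$ or $O_{L^2}(\tau Y)$ give $O(Y^2)$ when tested with $\nabla\cdot\bar\Phi$. In \eqref{h} we may thus replace $\omega_k(\bar\alpha)$ by $\omega_k(\alpha_\star)$. The product $\beta_{\star,k}\,\omega_k(\alpha_\star)$ does not depend on $k$, and $\sum_k\bar\Phi_k=0$, so that term drops out. Since $f=\alpha_\star e_u+\bar au_\star+(\bar\alpha-\alpha_\star)e_u+O_{H^2}(\tau^2)$, the other term is
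\[
\beta_\star\nabla\cdot f=\mu\nabla\cdot e_u+\phi\cdot\nabla\bar a+O_{H^1}(Y)+O_{L^2}(\tau Y),\qquad \phi=\beta_\star u_\star .
\]
Finally, two integrations by parts and the skew-symmetry of $J\partial_j$ give
\begin{align*}
\ip{\phi\cdot\nabla\bar a}{\nabla\cdot\bar\Phi}&=\sum_{i,j}\ip{\partial_i\bar a}{\phi_jJ\partial_j\partial_i\bar a}+O(X^2)\\
&=\frac12\sum_{i,j}\ip{\partial_i\bar a}{[\phi_j,J\partial_j]\partial_i\bar a}+O(X^2),
\end{align*}
which is $O(X^2)$ by \eqref{J}.
\end{proof}

\begin{lemma}[Momentum terms]\label{lem:momentum}
Under $(B_\ell)$, we have $\ip{\mu\nabla\cdot e_u}{\nabla\cdot\bar\Phi}\simeq0$.
\end{lemma}
\begin{proof}
Average \eqref{S1} over the two signs, with $v=\bar\Phi/\bar\alpha$. Subtract the average of \eqref{exact} at $t_{n+1/2}$, with $v=\bar\Phi/\alpha_\star$. The forcing cancels, and with $u_{\mathrm d}=\frac12(u_+-u_-)$ we obtain $I_1+I_2+I_3=0$, where
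\begin{align*}
I_1&=A(\bar\alpha,b;u^{n+1/2},\bar\Phi/\bar\alpha)-A(\alpha_\star,u_\star;u_\star,\bar\Phi/\alpha_\star),\\
I_2&=\big\langle(\rho/\tl)(\dt w+\bar r)-(\rho/\lambda_\star)(\partial_tw+r)_\star,\ \bar\Phi\big\rangle,\\
I_3&=S(\bar\alpha;u_{\mathrm d},\bar\Phi/\bar\alpha).
\end{align*}
\begin{itemize}
\item Viscous and convective terms. For any gradient field $\Phi$, integration by parts gives
\begin{multline*}
A(\alpha,b;u,\Phi/\alpha)=2\ip{\mu\nabla\cdot u}{\nabla\cdot\Phi}\\
+\big\langle\rho b\cdot\nabla u+\tfrac\rho2(\nabla\cdot b+b\cdot\nabla\log\alpha)u-2\mu(\sym u)\nabla\log\alpha,\ \Phi\big\rangle .
\end{multline*}
In the difference of the lower-order terms, those containing both $b-u_\star$ and $e_u$ are $O_{L^1}(Y^2)$, and all others are $O_{L^2}(Y)$. By \eqref{Phi}, $I_1=2\ip{\mu\nabla\cdot e_u}{\nabla\cdot\bar\Phi}+O(Y^2)$.

\item Pressure and drag terms. Put $\sigma=\rho/\lambda_\star$. The difference $\rho/\tl-\sigma$ is $O_{L^\infty}(\tau)$ and $O_{L^2}(X)$, and $\tau\|\dt e_w+\bar e_r\|\lesssim X$. Together with \eqref{Ea}, this gives
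\[
I_2=\ip{\sigma(\dt e_w+\bar e_r)}{\bar\Phi}+O(Y^2).
\]
For $m,m'\in\{n,n+1\}$, we may replace $\sigma$ by $\lambda^m/\alpha^m$ in front of $e_r^m$ at a cost $O_{L^2}(X)$. Then \eqref{E3} yields
\begin{equation}\label{key}
\ip{\sigma e_r^m}{\Phi^{m'}}=\big\langle\nabla e_p^m+(\Gamma^m\hat e^m+\zeta^m)/\alpha^m,\ \Phi^{m'}\big\rangle+O(X^2)=O(X^2).
\end{equation}
Indeed, the pressure drops out because $\sum_k\Phi_k^{m'}=0$, and $\Gamma^m\hat e^m=O_{L^2}(X)+O_{L^1}(X^2)$.

\item Acceleration terms. Apply \eqref{product} with $\Theta^m=\ip{\rho e_w^m/\lambda(t_m)}{\Phi^m}$, for which \eqref{first} gives $|\Theta^{\ell+1}|\lesssim R_\ell X_\ell$. By \eqref{key} and \eqref{epm},
\[
I_2\simeq-\ip{\sigma\bar e_w}{\dt\Phi}=-\tfrac12\ip{\sigma\tl(e_++e_-)}{\dt\Phi}+\tfrac14\ip{\sigma\,\delta e_r}{\delta\Phi}.
\]
The first term is $O(Y^2)$ because $\|\dt\Phi\|_{-1}\lesssim Y$. The second is $O(X^2)$ by \eqref{key}. Thus $I_2\simeq0$.

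\item Splitting terms. By \eqref{U}, $\|u_{\mathrm d}\|\lesssim X$ and $\|u_{\mathrm d}\|_1\lesssim Y$. Hence $I_3=\ip{u_{\mathrm d}}{\mathcal S\bar\Phi}+O(Y^2)$, where $\mathcal S$ is a second-order operator with constant coefficients. Since $\tl u_{\mathrm d}=\frac\tau4\delta s$,
\[
u_{\mathrm d}=\frac{\tau^2}{4\lambda_\star}\,\dt e_s+O_{H^2}(\tau^2)+O_{L^2}(\tau X).
\]
By \eqref{Phi}, the two remainders contribute $O(X^2)$. Apply \eqref{product} with $\Theta^m=\frac{\tau^2}4\ip{e_s^m/\lambda(t_m)}{\mathcal S\Phi^m}$. As $\|\mathcal S\Phi^m\|\lesssim X/\tau$, its remainder is $O(X^2)$, and $|\Theta^{\ell+1}|\lesssim R_\ell X_\ell$. Therefore
\[
I_3\simeq-\tfrac{\tau^2}4\ip{\bar e_s/\lambda_\star}{\mathcal S\,\dt\Phi}=O\big(\tau^2\|\bar e_s\|_{-1}\|\dt\Phi\|_3\big)=O\big(\|\bar e_s\|_{-1}Y\big).
\]
By $(B_\ell)$, $\|b\|_1\lesssim1$, so $A_\pm(\bar\alpha,b;\cdot,\cdot)$ is bounded on $H^1\times H^1$. The difference of the two equations \eqref{E1} then gives $\|\bar e_s\|_{-1}\lesssim Y$. Thus $I_3\simeq0$.
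\end{itemize}
Since $I_1=-I_2-I_3$, the lemma follows.
\end{proof}

\subsection{Error estimates}
\begin{theorem}[Second-order convergence]\label{thm:conv}
In the setting above, there are $\tau_0,C>0$ such that, for all $\tau\le\tau_0$, Steps 0--4 have a unique solution and
\begin{multline*}
\max_{n\le N}\Big(\|\alpha^n-\alpha(t_n)\|_1^2+\|\hat u^n-u(t_n)\|^2\Big)\\
+\tau\sum_{n=0}^{N-1}\Big(\|u^{n+1/2}-u(t_{n+1/2})\|_1^2+\|\bar p-p(t_{n+1/2})\|^2\Big)\le C\tau^4 .
\end{multline*}
\end{theorem}
\begin{proof}
Property $(B_0)$ holds because the first update of $\alpha$ has error $O(\tau^3)$ in every Sobolev norm. Assume $(B_\ell)$. Then the volume fractions are positive, so the steps $n\le\ell$ are uniquely solvable. Lemmas \ref{lem:transport} and \ref{lem:momentum} give $\dt\mathcal B\simeq0$. We sum this over $n$, and use \eqref{first} and Poincar\'e's inequality for the zero-mean functions $a_k$:
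\[
\|a^{\ell+1}\|_1^2\lesssim R_\ell^2+R_\ell X_\ell .
\]
The same holds for all smaller indices. With \eqref{first} and Young's inequality, this gives $X_n^2\lesssim\tau^4+\tau\sum_{j\le n}X_j^2$ for every $n\le\ell$. The discrete Gronwall inequality and \eqref{first} now yield
\begin{equation}\label{final}
X_\ell^2+\tau\sum_{n=0}^\ell Y_n^2\lesssim\tau^4,
\end{equation}
with a constant independent of $\ell$.

We verify $(B_{\ell+1})$ if $\ell+2\le N$. First, $\|e_u^{\ell+1/2}\|_1\lesssim Y_\ell\lesssim\tau^{3/2}$. Next, let $\tilde a$ be the error of $\alpha^{\ell+2}$ before limiting. By Step 1, \eqref{J} and \eqref{basic},
\[
\|\tilde a\|_1\lesssim\|a^{\ell+1}\|_1+\|2h^{\ell+1/2}-h^{\ell-1/2}\|_{-1}+\tau^3\lesssim\tau^2 .
\]
There are $O(\tau^{-3/2})$ Fourier modes on which $J$ does not vanish. By the Cauchy--Schwarz inequality, they contribute $O(\tau^{5/4})$ to $\|\tilde a\|_{W^{1,\infty}}+\|\nabla J\tilde a\|_{L^\infty}$. The other modes of $\tilde a$ are those of the smooth function $\alpha(0)-\alpha(t_{\ell+2})$, and contribute $O(\tau^2)$. For small $\tau$ the total is below $\tau$, so the unlimited volume fractions are positive and $\mathcal P$ does not act. This proves $(B_{\ell+1})$.

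Thus \eqref{final} holds with $\ell=N-1$. Since $\hat u^n-u(t_n)=\hat e^n-a^nu(t_n)/\alpha^n$, it contains all the claims except that for the pressure.

For the pressure, let $\kappa_\star=\sum_k\alpha_{\star,k}/\rho_k$ and solve $-\nabla\cdot(\kappa_\star\nabla\psi)=\bar e_p$ with $\|\psi\|_2\lesssim\|\bar e_p\|$. Test the average of the equations \eqref{E1} with $v_k=\nabla\psi/\rho_k$. In front of $e_w^m/\tau$ and $e_r^m$, we may replace $\tl$ by $\lambda^m$ at a cost $O(X\|\psi\|_1)$. Then $\ip{\lambda^me_w^m}{v}=\ip{\sum_k\alpha_k^m\hat e_k^m}{\nabla\psi}=0$.

Adding \eqref{E3} over the phases shows that $\tau\|\nabla e_p^m\|\lesssim X$. Also, $\|\Gamma^m\|_{L^3}\lesssim1$ by \eqref{lip} and \eqref{final}, and $\|v\|_{L^6}\lesssim\|\psi\|_2$. Hence \eqref{E3} gives
\[
\ip{\lambda^me_r^m}{v}=\ip{\kappa_\star\nabla e_p^m}{\nabla\psi}+O(X\|\psi\|_2).
\]
Altogether, $\|\bar e_p\|^2=\ip{\kappa_\star\nabla\bar e_p}{\nabla\psi}\lesssim Y\|\psi\|_2$. So $\|\bar e_p\|\lesssim Y$, and \eqref{final} completes the proof.
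\end{proof}

With walls, $\bar\Phi/\bar\alpha$ is not an admissible test function. In that case we only estimate the velocity--pressure steps.

\begin{theorem}[Bounded domains]\label{thm:walls}
Let $\Omega$ be a bounded smooth domain, $V_0=H_0^1(\Omega)$, and $Q$ the full zero-mean space. Keep the assumptions on the solution, the drag and the starting values, and replace Step 1 by $\alpha^n=\alpha(t_n)$. Then, for small $\tau$,
\[
\max_{n\le N}\|\hat u^n-u(t_n)\|^2+\tau\sum_{n=0}^{N-1}\|u^{n+1/2}-u(t_{n+1/2})\|_1^2\le C\tau^3 .
\]
\end{theorem}
\begin{proof}
We follow Lemma \ref{lem:vel} with $a=0$ and with $\tau^3$ in place of $\tau^4$ in $X_n^2$. Its functions $U_\pm$ now have the form $u_\star+\eta_\pm$ with $\eta_\pm=O_{C^1}(\tau^2)$, but they need not vanish on $\partial\Omega$. Let $\phi=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\tau\}$, and redefine $U_\pm=u_\star+\phi\eta_\pm\in V$ and $e_\pm=u_\pm-U_\pm$.

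Since $\|\phi\eta_\pm\|_1\lesssim\tau^{3/2}$, the bounds \eqref{U} still hold, and so do \eqref{E1} and \eqref{E3}. The first relation in \eqref{epm} acquires the term $\tl(1-\phi)\eta_\pm=O_{L^2}(\tau^{5/2})$. In the energy estimate this adds at most
\[
C\tau\|\dt e_w+\bar e_r\pm\bar e_s\|\,\tau^{5/2}\lesssim X\tau^{5/2}\le\tau X^2 .
\]
Thus \eqref{first} holds for all $\ell<N$, and Gronwall's inequality concludes the proof.
\end{proof}

\section{An order barrier}\label{sec:barrier}
It is natural to ask for the same properties at order three. Barriers at order two are known for A-stable multistep formulas \cite{Dahlquist} and for exponential splittings with positive coefficients \cite{Sheng}. They do not cover methods that combine several stages with memory, nor general additive Runge--Kutta methods \cite{SG}. We now treat these as well.

Consider $\dot w+f_1(t,w)+f_2(t,w)=0$, where $f_1$ and $f_2$ are the forces to be separated. A general linear method stores a vector $x^n$ and computes, for each component of $w$,
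\[
Z^n=\mathsf Ux^n-\tau\mathsf LK^n,\qquad x^{n+1}=\mathsf Vx^n-\tau\mathsf BK^n,\qquad K_i^n=f_{j(i)}(t_n+c_i\tau,Z_i^n).
\]
The coefficients are fixed real matrices, and $j(i)\in\{1,2\}$. We assume preconsistency: $\mathsf Ve=e$ and $\mathsf Ue=\mathbf 1$ for some vector $e$.

The method is \textsl{segregated} if $\mathsf L$ is block lower triangular and $j(i)$ is constant on each block. It is \textsl{energy stable} if, for all $x^n$ and $K^n$,
\begin{equation}\label{alg}
\tfrac12|x^{n+1}|_{\mathsf G}^2+\tau K^n\cdot\mathsf DZ^n\le\tfrac12|x^n|_{\mathsf G}^2 .
\end{equation}
Here $|x|_{\mathsf G}^2=x\cdot\mathsf Gx$ with $\mathsf G$ symmetric positive semidefinite and $|e|_{\mathsf G}=1$, and $\mathsf D$ is diagonal with positive entries. This is algebraic stability in the sense of \cite{BB}. The Peaceman--Rachford step behind our scheme is an example, with $x=w-\frac\tau2r$, $\mathsf G=1$, $\mathsf D=\mathsf I$ and $\mathsf L=\left(\begin{smallmatrix}1/2&0\\1&1/2\end{smallmatrix}\right)$.

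\begin{theorem}[Order barrier]\label{thm:barrier}
No segregated, energy-stable general linear method has order greater than two. More precisely, for each such method there are smooth $f_1,f_2$ on $[0,T]\times\mathbb R^2$, vanishing near $t=0$ and $t=T$, such that $w\equiv0$ is a solution but the numerical solution with $x^0=0$ does not satisfy $x^N=o(\tau^2)$.
\end{theorem}
\begin{proof}
The difference between the two sides of \eqref{alg} is a non-negative quadratic form in $(x^n,K^n)$ that vanishes at $(e,0)$. Its gradient therefore vanishes there, which means that
\begin{equation}\label{invariant}
e\cdot\mathsf Gx^{n+1}=e\cdot\mathsf Gx^n-\tau\,\mathbf 1\cdot\mathsf DK^n .
\end{equation}
Let $\sigma_i=1$ if $j(i)=1$, and $\sigma_i=-1$ otherwise. Apply \eqref{alg} and \eqref{invariant} with $x^n=0$ and with $K^n=K$ the indicator vector of the first block. Since $|x|_{\mathsf G}\ge|e\cdot\mathsf Gx|$, we get $K\cdot\mathsf{DL}K\ge\frac12(\mathbf 1\cdot\mathsf DK)^2>0$. By segregation, $K\cdot\mathsf{DL}\sigma=\pm K\cdot\mathsf{DL}K$. Hence
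\begin{equation}\label{Lsigma}
\mathsf L\sigma\ne0 .
\end{equation}

Define $P(z)=\mathsf D\big(\mathsf L+\mathsf U(\mathrm e^z-\mathsf V)^{-1}\mathsf B\big)$. Applying \eqref{alg} to the real and imaginary parts of $K$ and of $x=-\tau(\mathrm e^z-\mathsf V)^{-1}\mathsf BK$ shows that $P+P^*\ge0$ for $\operatorname{Re}z>0$. Consequently, $P$ has no poles in that half-plane and at most simple poles on its boundary. In the Laurent expansion
\[
P(z)=P_{-1}/z+P_0+P_1z+\cdots,
\]
the coefficients are real, and $P_{-1}$ is symmetric positive semidefinite. Letting $z\to0$ along the imaginary axis gives $P_0+P_0^\top\ge0$. With $\mathsf C=\operatorname{diag}(c_i)$, write $P(z)\mathrm e^{z\mathsf C}\sigma=q_{-1}/z+q_0+q_1z+\cdots$.

Fix $0\ne\phi\in C_c^\infty(0,T)$, and let the first components of $f_1$ and $f_2$ be $\dot\phi(t)$ and $-\dot\phi(t)$. The stage values of the first component then satisfy, uniformly in $n\le N$,
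\begin{equation}\label{expansion}
\mathsf DZ^n=-\big(q_{-1}\phi+\tau q_0\dot\phi+\tau^2q_1\ddot\phi\big)(t_n)+O(\tau^3).
\end{equation}
To see this, note that $\mathsf DZ$ is $-\tau$ times the convolution of $K$ with the Taylor coefficients of $P$ in $\zeta=\mathrm e^{-z}$. Write $P=\sum_{j=-1}^2\hat P_j(1-\zeta)^j+(1-\zeta)^3\tilde P(\zeta)$. The rational function $\tilde P$ has no poles in $|\zeta|<1$ and at most simple ones on $|\zeta|=1$, so its coefficients are bounded. It acts on third differences of $K$ and thus contributes $O(\tau^3)$. The other terms are partial sums and backward differences of $K$. They give \eqref{expansion} by the Euler--Maclaurin and Taylor formulas.

Suppose that $x^N=o(\tau^2)$ for both of the following choices of the second components, each of which has the solution $w\equiv0$.
\begin{itemize}
\item Both equal $\eta(t)w_1^2$, where $0\le\eta\in C_c^\infty(0,T)$ is one near the support of $\phi$. By \eqref{invariant}, $\tau\sum_{n,i}\mathsf D_{ii}\,\eta(t_n+c_i\tau)(Z_i^n)^2=o(\tau^2)$. By \eqref{expansion}, this forces $q_{-1}=q_0=0$.
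\item They equal $\ddot\phi(t)w_1$ and $-\ddot\phi(t)w_1$. Then \eqref{invariant} and \eqref{expansion} give $\tau^2(\sigma\cdot q_1)\int_0^T\ddot\phi^2=o(\tau^2)$, so $\sigma\cdot q_1=0$.
\end{itemize}
The first conclusion reads $P_{-1}\sigma=0$ and $P_0\sigma=-P_{-1}\mathsf C\sigma$. Hence $\sigma\cdot P_0\sigma=0$, and $P_0+P_0^\top\ge0$ implies $P_0^\top\sigma=-P_0\sigma=P_{-1}\mathsf C\sigma$. The second conclusion becomes
\[
0=\sigma\cdot\big(P_1\sigma+P_0\mathsf C\sigma+\tfrac12P_{-1}\mathsf C^2\sigma\big)=\sigma\cdot P_1\sigma+\mathsf C\sigma\cdot P_{-1}\mathsf C\sigma .
\]
The function $\sigma\cdot P(z)\sigma=(\sigma\cdot P_1\sigma)z+O(z^2)$ has non-negative real part for $\operatorname{Re}z>0$. So both terms on the right are non-negative, and both vanish. In particular, $P_0\sigma=0$ and $\sigma\cdot P(z)\sigma=O(z^2)$.

A leading term $cz^j$ with $c\ne0$ and $j\ge2$ would take values of negative real part in the half-plane. Thus $\sigma\cdot P\sigma\equiv0$, and $P+P^*\ge0$ gives $P\sigma=-P^*\sigma$. This function is both holomorphic and antiholomorphic, so it equals the constant $P_0\sigma=0$. Letting $z\to+\infty$ yields $\mathsf{DL}\sigma=0$, which contradicts \eqref{Lsigma}.
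\end{proof}

\section{Concluding remarks}\label{sec:end}
We have shown that full segregation is compatible with second-order accuracy and with a discrete form of the energy law \eqref{law}, for any time-step size, any drag and possibly vanishing volume fractions. Compared with \cite{PS}, the price is a second velocity sweep and a small pointwise solve. Order two is optimal among segregated, energy-stable general linear methods. Theorem \ref{thm:barrier} says nothing about methods whose coefficients depend on the solution.

Several questions remain. Convergence of the full system has been proved only for the time-discrete scheme and smooth periodic solutions with positive volume fractions, and it uses the filter $J$ at the length scale $\sqrt\tau$. With walls, the energy identity holds in full, but our error estimate is of order $3/2$ and assumes known volume fractions. We make no accuracy claim for steps in which the limiter acts, and open boundaries are not treated. Like other midpoint-type methods, the scheme damps very stiff modes only weakly. We have not carried out numerical experiments, so its practical performance remains to be assessed.

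\begin{thebibliography}{99}\small
\bibitem{PS} D.R.Q. Pacheco, R. Schussnig, A fully segregated and unconditionally stable IMEX scheme for dispersed multiphase flows, ESAIM: M2AN 59 (2025) 2863--2893; arXiv:2504.02629.
\bibitem{Wu} P.-Y. Wu, A projection method for compressible generic two-fluid model, arXiv:2302.09784.
\bibitem{EBCP} N. Espinoza-Contreras, G.R. Barrenechea, E. Castillo, D.R.Q. Pacheco, Unconditionally stable, linearised IMEX schemes for incompressible flows with variable density, arXiv:2410.11510.
\bibitem{KSLF} B. Kuang, L. Sun, R. Lan, H. Fu, Efficient second-order physics-preserving schemes for incompressible flows with variable density and viscosity, arXiv:2611.00834.
\bibitem{PR} D.W. Peaceman, H.H. Rachford, The numerical solution of parabolic and elliptic differential equations, J. Soc. Indust. Appl. Math. 3 (1955) 28--41.
\bibitem{LM} P.-L. Lions, B. Mercier, Splitting algorithms for the sum of two nonlinear operators, SIAM J. Numer. Anal. 16 (1979) 964--979.
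\bibitem{vK} J. van Kan, A second-order accurate pressure-correction scheme for viscous incompressible flow, SIAM J. Sci. Stat. Comput. 7 (1986) 870--891.
\bibitem{GQ} J.-L. Guermond, L. Quartapelle, A projection FEM for variable density incompressible flows, J. Comput. Phys. 165 (2000) 167--188.
\bibitem{DKY} J. Deteix, G.L.N. Kouamo, D. Yakoubi, A new energy stable fractional time stepping scheme for the Navier--Stokes/Allen--Cahn diffuse interface model, Comput. Methods Appl. Mech. Eng. 393 (2022) 114759.
\bibitem{KL} H. Karema, S. Lo, Efficiency of interphase coupling algorithms in fluidized bed conditions, Comput. Fluids 28 (1999) 323--360.
\bibitem{MV} P. Minev, P.N. Vabishchevich, Splitting schemes for unsteady problems involving the grad-div operator, arXiv:1611.05800.
\bibitem{Pierra} G. Pierra, Decomposition through formalization in a product space, Math. Program. 28 (1984) 96--115.
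\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003) 211--223.
\bibitem{BDGG} D. Bresch, B. Desjardins, J.-M. Ghidaglia, E. Grenier, Global weak solutions to a generic two-fluid model, Arch. Ration. Mech. Anal. 196 (2010) 599--629.
\bibitem{Dahlquist} G. Dahlquist, A special stability problem for linear multistep methods, BIT 3 (1963) 27--43.
\bibitem{Sheng} Q. Sheng, Solving linear partial differential equations by exponential splitting, IMA J. Numer. Anal. 9 (1989) 199--212.
\bibitem{SG} A. Sandu, M. G\"unther, A class of generalized additive Runge--Kutta methods, arXiv:1310.5573.
\bibitem{BB} K. Burrage, J.C. Butcher, Non-linear stability of a general class of differential equation methods, BIT 20 (1980) 185--203.
\end{thebibliography}
\end{document}
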